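\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Relax}{\textsc{Relax}}

\title{Simple $2$-Approximate All-Pairs Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dory, Forster, Kirkpatrick, Nazari, Vassilevska Williams, and de Vos [SODA 2024] proved that $2$-approximate All-Pairs Shortest Paths (APSP) in unweighted, undirected graphs can be computed in randomized $\tilde O(n^{2.5-r}+n^{\omega(r)})$ time for every $r\in[0,1]$, where $n^{\omega(r)}$ is the cost of an $n\times n^r\times n$ matrix product. Their proof, its independent discovery by Saha and Ye, and its recent simplification by Saggi and Sapir all call the $2$-approximation algorithm of Baswana and Kavitha.

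We give a two-page proof of the full trade-off that calls no earlier shortest path approximation. The algorithm consists of breadth-first searches, greedy hitting sets, and $O(\log^2 n)$ Boolean matrix products, and it is deterministic. The main step is a short argument for graphs of bounded degree, which compares the sizes of the two balls of radius $\lfloor d(u,v)/2\rfloor$ around $u$ and $v$.
\end{abstract}

\section{Introduction}

In the All-Pairs Shortest Paths (APSP) problem we are given a graph with $n$ vertices and $m$ edges, and we want the distance $d(u,v)$ for every two vertices $u,v$. All graphs in this paper are unweighted and undirected. An \emph{$\alpha$-approximation} is a table $\delta$ with $d(u,v)\le\delta(u,v)\le\alpha\cdot d(u,v)$ for all pairs. Any factor below $2$ is as hard to achieve as Boolean multiplication of $n\times n$ matrices~\cite{DHZ00}. Thus $2$ is the best factor for which one can aim at nearly quadratic time without also improving square matrix multiplication.

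\paragraph{2-Approximate APSP.}
Aingworth, Chekuri, Indyk, and Motwani~\cite{ACIM99} reached factor $2$ in $\tilde O(n^{2.5})$ time. This was lowered to $\tilde O(n^{7/3})$ by Dor, Halperin, and Zwick~\cite{DHZ00}, and eventually to $\tilde O(n^{2.25})$ by Roditty~\cite{Rod23}. For sparse graphs, Baswana and Kavitha~\cite{BK10} gave a randomized $\tilde O(m\sqrt n+n^2)$ time algorithm, improving on Cohen and Zwick~\cite{CZ01}. Dory, Forster, Kirkpatrick, Nazari, Vassilevska Williams, and de Vos~\cite{DFK24} then obtained randomized $\tilde O(n^{2.5-r}+n^{\omega(r)})$ time for every $r\in[0,1]$, which came to $O(n^{2.032})$ with the matrix multiplication bounds of~\cite{LU18}. Saha and Ye~\cite{SY24} independently reached the same exponent, as well as $O(n^{2.073})$ deterministically.

\paragraph{The known proofs.}
The proof in~\cite{DFK24} has four parts. Paths of low-degree vertices are passed to the algorithm of~\cite{BK10}. The other paths are sorted into $O(\log n)$ degree classes, each with its own hitting set and subgraph. Zwick's approximate distance product~\cite{Zwi02} combines the distances from these hitting sets. Finally, the $+\log n$-approximation of~\cite{DHZ00} removes an $\epsilon$ from the stretch. Saggi and Sapir~\cite[Appendix~B]{SS26} recently gave a simplified version for $r=1/2$, which combines~\cite{BK10} and~\cite{Zwi02} with the multi-source algorithm of Elkin and Neiman~\cite{EN22}.

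Both proofs, and the randomized algorithm of~\cite{SY24}, leave much of the work to~\cite{BK10}. That algorithm, as presented in~\cite[Section~4.5]{DFK24}, uses nested random samples, the bunches and clusters of Thorup and Zwick~\cite{TZ05}, a refined sampling procedure that keeps all clusters small~\cite{TZ01}, and Dijkstra computations in a different sparsified graph on each level.

\begin{question}
Does the $\tilde O(n^{2.5-r}+n^{\omega(r)})$ bound have a short proof from first principles?
\end{question}

\subsection{Our Results}

We give such a proof. It establishes the main theorem of~\cite{DFK24} for every $r$, and it needs no randomness.

\begin{theorem}\label{thm:main}
For every $r\in[0,1]$, a deterministic algorithm computes $2$-approximate APSP in an unweighted, undirected graph in time
\[
O\bigl(n^{2.5-r}\log n+n^{\omega(r)}\log^2 n\bigr).
\]
With the bounds on $\omega(r)$ from~\cite{LU18}, a suitable $r$ makes this $O(n^{2.032})$.
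\end{theorem}

Matrix multiplication is the only subroutine that we do not analyze here; see Table~\ref{tab:proofs}. We are not aware of an earlier deterministic algorithm with this trade-off. With the 2026 bounds on $\omega(r)$, the running time becomes $n^{2+o(1)}$ (Appendix~\ref{app:new}). We do not treat the weighted and near-additive results of~\cite{DFK24}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Reference & Parameter & Deterministic & Approximation algorithms called\\ \hline
\cite{DFK24} & $r\in[0,1]$ & no & \cite{BK10}, \cite{DHZ00}, \cite{Zwi02}\\ \hline
\cite{SS26} & $r=1/2$ & no & \cite{BK10}, \cite{EN22}, \cite{Zwi02}\\ \hline
\textbf{This work} & $r\in[0,1]$ & yes & none\\ \hline
\end{tabular}
\caption{Proofs of the bound $\tilde O(n^{2.5-r}+n^{\omega(r)})$. All three use rectangular matrix multiplication.}
\label{tab:proofs}
\end{table}

\subsection{Technical Overview}

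Let $\Delta=n^{1-r}$. We delete edges until the maximum degree is at most $\Delta$. A shortest path is \emph{dense} if it loses an edge, and \emph{sparse} if it survives.

\paragraph{Dealing with dense paths.}
We repeatedly take a vertex of maximum degree, run a breadth-first search (BFS) from it, and delete all edges touching its neighborhood. This takes $O(n^2)$ time in total and uses at most $n^r$ sources. Just before a path first loses an edge, we have run a BFS from a vertex on it or next to it, so going through that source costs at most two extra edges. There is enough slack to round distances up by a factor of less than $5/4$. Only $O(\log n)$ values then remain, and one Boolean product handles each pair of values.

\paragraph{Dealing with sparse paths.}
Let $u,v$ be at distance $\ell$, and consider the balls of radius $k=\lfloor\ell/2\rfloor$ around them. Say that the ball of $u$ is the larger one, and that it has about $b$ vertices. We use this number twice.
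\begin{itemize}
\item The ball of $u$ has \emph{at least} $b$ vertices. So a set of $\tilde O(n/b)$ pivots can be chosen to contain a vertex $s$ within distance $k$ of $u$. A detour through $s$ adds at most $2k\le\ell$, which we can afford.
\item The ball of $v$ has \emph{at most} about $b$ vertices. So a midpoint $y$ of the path is one of the $O(b)$ vertices nearest to $v$.
\end{itemize}
Hence, once every vertex has passed the distances it knows to its pivot, we can try all candidates $y$ for all pairs $(s,v)$ in $\tilde O(n/b)\cdot n\cdot O(b)=\tilde O(n^2)$ time. If $b<\sqrt n$, a BFS from $u$ that is stopped after $\sqrt n$ vertices has already found the distance to $y$. If $b\ge\sqrt n$, then $\tilde O(\sqrt n)$ pivots suffice, and we run a full BFS from each. Both kinds of search cost $\tilde O(n^{1.5}\Delta)$ in total.

\paragraph{Origin of the ideas.}
Treating high and low degrees separately, and hitting the vertex sets of truncated searches, go back to~\cite{ACIM99}. The threshold $n^{1-r}$ and the use of a rectangular product for dense paths are from~\cite{DFK24,SY24}. Our deletion loop is a variant of Knudsen's greedy clustering~\cite[Section~2]{Knu17}, and we use his charging argument. The rounding is a crude form of Zwick's scaling~\cite{Zwi02}, and integrality of distances is also exploited in~\cite{DFK24,SS26}. The closest earlier work on sparse paths is~\cite{BK10}: we take from it the logarithmic number of pivot sets and the step in which a vertex passes distances to its pivot. Apart from being deterministic, our Lemma~\ref{lem:sparse} is a special case of the bound of~\cite{BK10}.

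Our contribution is the short algorithm and proof for that special case, and the observation that nothing more general is needed. A bound on the maximum degree makes truncated BFS cheap, so no bound on cluster sizes is required. Comparing the two balls names the correct level at once, and a minimum over the nearest vertices of $v$ takes the place of the sparsified graphs.

\subsection{Additional Related Work}

Nearest-vertex sets and hitting sets are also used on low-degree graphs in the Congested Clique algorithms of~\cite{CDKL21,DP22}, which have stretch $2+\epsilon$. In $\tilde O(n^2)$ time, stretch $2$ is known for pairs whose distance exceeds a threshold of order $\log\log n$~\cite{Gup25}, and more recently a constant threshold~\cite{GS26}.

\subsection{Discussion}

For $r=1/2$, everything in our algorithm except the Boolean products takes $O(n^2\log^2 n)$ time. Whether nearly quadratic time is possible without fast matrix multiplication remains open. One route would be to raise the degree bound $\Delta=\sqrt n$ up to which Lemma~\ref{lem:sparse} runs in $\tilde O(n^2)$ time.

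\section{Preliminaries}

The input is a graph $G=(V,E)$ with $n\ge2$ vertices. We write $d_H$ for distances in a subgraph $H$, and $d=d_G$. All subgraphs have vertex set $V$. We work on a word RAM with $O(\log n)$-bit words.

\paragraph{Rectangular Matrix Multiplication.}
Following~\cite{DFK24}, $n^{\omega(r)}\ge n^2$ stands for the time of a deterministic multiplication of an $n\times n^r$ matrix by an $n^r\times n$ matrix. (If $\omega(r)$ is defined as an infimum, add $o(1)$ to this exponent, both in their theorem and in ours.) We only multiply $0/1$ matrices, and only ask which entries of the product are nonzero.

\paragraph{Distance Estimates.}
We keep a single symmetric table $\delta$. Initially it is $0$ on the diagonal, $1$ on edges, and $\infty$ elsewhere. To \emph{offer} a value $z$ to a pair $(u,v)$ is to replace both $\delta(u,v)$ and $\delta(v,u)$ by $\min\{\delta(u,v),z\}$. The operation $\Relax(u,w,v)$ offers $\delta(u,w)+\delta(w,v)$ to $(u,v)$. The table changes only through offers, so entries never increase.

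A BFS from $u$ in $H$ \emph{discovers} a vertex when it puts it in the queue, and \emph{scans} a vertex when it takes it out and inspects all its edges. Vertices are scanned in order of distance from $u$. Whenever one of our searches discovers a vertex $y$, it offers $d_H(u,y)$ to $(u,y)$.

\paragraph{Hitting Sets.}
We use the textbook greedy algorithm, and include its proof.

\begin{lemma}\label{lem:hit}
Given $n$ subsets of $V$, each of size $b\ge1$, we can find a set of $O(\frac nb\log n)$ vertices that meets all of them in $O(n^2\log n)$ time.
\end{lemma}
\begin{proof}
Repeatedly pick the vertex that lies in the most sets not yet met. By averaging, it lies in at least a $b/n$ fraction of them. After $j$ steps at most $ne^{-jb/n}$ sets remain, so there are $O(\frac nb\log n)$ steps. Each step takes $O(nb)$ time, even if we count from scratch.
\end{proof}

\section{Approximate APSP for Unweighted Graphs}

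Fix $r\in[0,1]$ and let $\Delta=n^{1-r}\ge1$. The algorithm has two phases, which we describe in Sections~\ref{sec:dense} and~\ref{sec:sparse} and combine in Section~\ref{sec:main}. Both phases preserve the invariant $\delta\ge d$, which holds initially. For offers made by a BFS this is because $d_H\ge d$, and for $\Relax$ it is the triangle inequality. There is one other kind of offer, which we check where it occurs.

\subsection{Dense Paths}\label{sec:dense}

\begin{lemma}\label{lem:dense}
In $O(n^{\omega(r)}\log^2 n)$ time we can find a subgraph $H$ of maximum degree at most $\Delta$, and update $\delta$, so that every pair $u,v$ satisfies $d_H(u,v)=d(u,v)$ or $\delta(u,v)\le 2d(u,v)$.
\end{lemma}

\paragraph{Algorithm.}
Let $T=\{\lfloor(5/4)^j\rfloor: 0\le j\le\lceil\log_{5/4}n\rceil\}$. Taking $j=\lceil\log_{5/4}c\rceil$ shows that
\begin{equation}\label{eq:round}
\text{for every integer $1\le c\le n$ there is a $t\in T$ with } c\le t<\tfrac54c.
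\end{equation}
Start with $H=G$ and $S=\emptyset$.
\begin{enumerate}
\item\label{st:peel} While $H$ has a vertex of degree greater than $\Delta$, perform the following \emph{round}. Take a vertex $s$ of maximum degree in $H$, add it to $S$, and run a BFS from $s$ in $H$. Then delete from $H$ every edge that touches $s$ or a neighbor of $s$ in $H$.
\item For each $t\in T$, form the $V\times S$ matrix $A_t$ with $A_t[u,s]=1$ if $\delta(u,s)\le t$, and $0$ otherwise.
\item\label{st:mult} For all $t,t'\in T$, compute $A_tA_{t'}^{\top}$, and offer $t+t'$ to every pair $(u,v)$ whose entry is nonzero.
\end{enumerate}

\paragraph{Correctness.}
A nonzero entry in Step~\ref{st:mult} means that $\delta(u,s)\le t$ and $\delta(v,s)\le t'$ for some $s$. Hence $d(u,v)\le t+t'$, and the invariant is preserved.

Suppose that $d_H(u,v)\neq d(u,v)$ at the end. Then $\ell=d(u,v)$ is finite. If $\ell\le1$, the initial table is exact, so let $\ell\ge2$ and fix a shortest path $u=x_0,\dots,x_\ell=v$ in $G$. Consider the first round that deletes one of its edges, and let $s$ be the vertex chosen in that round. During the BFS from $s$ the whole path is still in $H$, and some $x_i$ is $s$ or a neighbor of $s$ in $H$. Therefore
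\[
\delta(u,s)\le i+1\qquad\text{and}\qquad\delta(v,s)\le\ell-i+1.
\]
Both bounds lie between $1$ and $n$. Round them up to $t,t'\in T$ using~\eqref{eq:round}. Step~\ref{st:mult} offers to $(u,v)$ the integer
\[
t+t'<\tfrac54(\ell+2)\le 2\ell+1,
\]
where the last inequality uses $\ell\ge2$. So $\delta(u,v)\le2\ell$.

\paragraph{Running time.}
In a round where $s$ has degree $g$, the graph $H$ has at most $ng$ edges, so the round takes $O(ng)$ time. It turns $g+1$ non-isolated vertices into isolated ones, so the values $g$ sum to at most $n$ over all rounds. Thus Step~\ref{st:peel} takes $O(n^2)$ time, and $|S|\le n/\Delta=n^r$. The other two steps are dominated by $|T|^2=O(\log^2n)$ products, each taking $O(n^{\omega(r)})$ time. \qed

\subsection{Sparse Paths}\label{sec:sparse}

\begin{lemma}\label{lem:sparse}
Given a subgraph $H$ of maximum degree at most $\Delta$, in $O(n^{1.5}\Delta\log n+n^2\log^2n)$ time we can update $\delta$ so that $\delta(u,v)\le2d_H(u,v)$ for all $u,v$.
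\end{lemma}

\paragraph{Algorithm.}
Let $q$ be the largest power of two that is at most $\sqrt n$.
\begin{enumerate}
\item\label{st:trunc} From each $u\in V$, run a BFS in $H$, and stop it once it has scanned $q$ vertices. List the scanned vertices in order. If there are fewer than $q$, append arbitrary other vertices to reach length $q$. For $b\le q$, let $N_b(u)$ be the set of the first $b$ vertices in the list.
\item\label{st:levels} For $b=1,2,4,\dots,q$:
\begin{enumerate}
\item\label{st:hit} Use Lemma~\ref{lem:hit} to find a set $S_b$ that meets every $N_b(u)$. For each $u$, choose a \emph{pivot} $p_b(u)\in S_b\cap N_b(u)$.
\item\label{st:full} If $b=q$, run a full BFS in $H$ from every $s\in S_b$.
\item\label{st:push} If $b<q$, call $\Relax(p_b(u),u,y)$ for all $u,y\in V$.
\item\label{st:mid} If $b<q$, call $\Relax(s,y,v)$ for all $s\in S_b$, $v\in V$, and $y\in N_{2b}(v)$.
\item\label{st:pull} Call $\Relax(u,p_b(u),v)$ for all $u,v\in V$.
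\end{enumerate}
\end{enumerate}

\paragraph{Correctness.}
Let $B(u,k)=\{y:d_H(u,y)\le k\}$. A BFS from $u$ scans this ball before any other vertex. So for all integers $k\ge0$ and $1\le b\le q$, the following hold after Step~\ref{st:trunc}.
\begin{itemize}
\item[(i)] If $|B(u,k)|\ge b$, then $N_b(u)\subseteq B(u,k)$, and $\delta(u,y)\le k$ for all $y\in N_b(u)$.
\item[(ii)] If $|B(u,k)|\le b$, then $B(u,k)\subseteq N_b(u)$. The whole ball has been scanned, so all of $B(u,k+1)$ has been discovered, and $\delta(u,y)\le d_H(u,y)$ for all $y\in B(u,k+1)$.
\end{itemize}

Fix $u,v$ with $\ell=d_H(u,v)<\infty$, and let $k=\lfloor\ell/2\rfloor$. Since $\delta$ is symmetric, we may assume $|B(u,k)|\ge|B(v,k)|$. Let $b$ be the largest power of two that is at most $\min\{q,|B(u,k)|\}$, and let $s=p_b(u)$. By~(i), we have $d_H(u,s)\le k$ and $\delta(u,s)\le k$. We claim that when iteration $b$ reaches Step~\ref{st:pull},
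\begin{equation}\label{eq:claim}
\delta(s,v)\le\ell+k.
\end{equation}
That step then gives $\delta(u,v)\le k+(\ell+k)\le2\ell$, as required.

\medskip\noindent\textbf{Case 1: $b=q$.}
The BFS from $s$ in Step~\ref{st:full} gives $\delta(s,v)\le d_H(s,v)\le k+\ell$.

\medskip\noindent\textbf{Case 2: $b<q$.}
Then $2b\le q$, so the choice of $b$ implies $|B(v,k)|\le|B(u,k)|<2b$. Thus (ii) applies to both $u$ and $v$, with $2b$ in place of $b$. On a shortest $u$--$v$ path in $H$, let $y$ be the vertex at distance $k$ from $v$. Its distance from $u$ is $\ell-k\le k+1$. Hence
\[
\delta(u,y)\le\ell-k,\qquad \delta(y,v)\le k,\qquad y\in N_{2b}(v).
\]
Step~\ref{st:push} calls $\Relax(s,u,y)$, after which $\delta(s,y)\le k+(\ell-k)=\ell$. Step~\ref{st:mid} calls $\Relax(s,y,v)$, which gives~\eqref{eq:claim}.

\paragraph{Running time.}
Step~\ref{st:trunc} takes $O(n+q\Delta)$ time per vertex, so $O(n^2+n^{1.5}\Delta)$ in total. Step~\ref{st:full} runs $|S_q|=O(\sqrt n\log n)$ searches of cost $O(n\Delta)$ each. In each of the $O(\log n)$ iterations, Step~\ref{st:hit} takes $O(n^2\log n)$ time, Steps~\ref{st:push} and~\ref{st:pull} make at most $n^2$ calls each, and Step~\ref{st:mid} makes at most $|S_b|\cdot n\cdot2b=O(n^2\log n)$ calls. \qed

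\subsection{\texorpdfstring{$2$}{2}-Approximate APSP}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Initialize $\delta$, apply Lemma~\ref{lem:dense}, apply Lemma~\ref{lem:sparse} to the resulting subgraph $H$, and output $\delta$. The invariant gives $\delta\ge d$. For any pair $u,v$, either the first phase already ensures $\delta(u,v)\le2d(u,v)$, or $d_H(u,v)=d(u,v)$ and the second phase ensures it. Since $n^{1.5}\Delta=n^{2.5-r}$ and $n^2\le n^{\omega(r)}$, the total time is $O(n^{2.5-r}\log n+n^{\omega(r)}\log^2n)$.

For the numerical bound, take $r=0.4681$, so that $2.5-r=2.0319$. The bounds of~\cite{LU18} give $\omega(0.4681)<2.0319$, as evaluated in~\cite[Section~3.1]{DFK24}. Hence the time is $O(n^{2.032})$.
\end{proof}

\subsection{A Combinatorial Algorithm}

The same algorithm recovers the combinatorial bound of~\cite{Rod23}, which was also derived in~\cite{DFK24}.

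\begin{corollary}
Without fast matrix multiplication, $2$-approximate APSP in an unweighted, undirected graph can be computed deterministically in $O(n^{2.25}\log^2n)$ time.
\end{corollary}
\begin{proof}
Take $r=1/4$, and compute each product naively in $O(n^{2+r})$ time.
\end{proof}

\appendix
\section{Using the 2026 Bounds on Rectangular Matrix Multiplication}\label{app:new}

Theorem~\ref{thm:main} does not depend on this appendix. Building on~\cite{Ope26}, recent preprints show that the exponent of an $n\times\sqrt n\times n$ product is $2$~\cite{Uzn26,ABZ26}; the version in~\cite{ABZ26} holds over every field. Saggi and Sapir~\cite{SS26} noted that this brings the randomized algorithms of~\cite{DFK24,SY24} down to $n^{2+o(1)}$ time.

The same substitution works here. Over $\mathbb Q$, the bound gives for each fixed $\epsilon>0$ a fixed bilinear identity whose recursive application uses $O(n^{2+\epsilon})$ operations. After clearing denominators, all intermediate values on $0/1$ inputs are integers of $O(\log n)$ bits. Taking $r=1/2$ in Theorem~\ref{thm:main} therefore gives \emph{deterministic} $2$-approximate APSP in $O(n^{2+\epsilon})$ time for every fixed $\epsilon>0$.

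\end{document}
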